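\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\M{\mathcal M}
\def\oM{\overline{\mathcal M}}
\def\oH{\overline{\mathcal H}}
\def\E{\mathbb E}

\begin{document}

\title{Witten classes and rigid strata of differentials with spin parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology class of Witten's $r$-spin class refined by spin parity. It belongs to a semi-simple cohomological field theory of type $D$, it is given by an explicit graph sum, and it is governed by a Drinfeld--Sokolov hierarchy of type $B$. We also show that the components of strata of holomorphic differentials with zeros of even orders are rigid and span extremal rays of the pseudo-effective cone of $\oM_{g,n}$.
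\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata of differentials and spin parity}
We work over $\mathbb C$, with $2g-2+n>0$. Let $a$ be a vector of $n$ positive integers with sum $|a|=2g-2+n$. The stratum $\M_g(a)\subset \M_{g,n}$ consists of the curves on which $\sum (a_i-1)x_i$ is a canonical divisor. Its closure $\oM_g(a)$ has pure dimension $2g-2+n$.

We call $a$ \emph{odd} if all its entries are odd. Half of the canonical divisor is then a theta characteristic, whose parity splits the stratum in two. Holmes, Politopoulos and Sauvaget proved that the difference $[\oM_g(a)]^\pm$ between the even and the odd part is tautological and computable~\cite{HPS}. One of their main motivations was to compute the analogous refinement of Witten's class. We carry out that computation in cohomology. We then show that each component of $\oM_g(a)$ is determined by its numerical class.

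\subsection{Witten classes with spin parity}
Let $r=2N$, and let $a$ be any odd vector with $1\leq a_i\leq r-1$. We denote by $\epsilon\colon\oM_{g,a}^{1/r}\to\oM_{g,n}$ the compactified moduli space of $r$th roots $L$ of $\omega_{\log}(-\sum a_ix_i)$. If it is non-empty, then $\epsilon$ has degree $r^{2g-1}$. This space carries Witten's class $c_r$, of co-dimension
$$D=\frac{(r-2)(g-1)+|a|-n}{r}.$$
We normalize $c_r$ to be the top Chern class of $(R^1\pi_*L)^\vee$ where $L$ has no sections. Let $[\pm]$ be the locally constant function $(-1)^{h^0(\vartheta)}$, where $\vartheta=L^{\otimes N}(\sum\frac{a_i-1}2x_i)$. We set
$$W_g(a,r)=r^{1-g}\epsilon_*c_r,\qquad W^\pm_g(a,r)=r^{1-g}\epsilon_*([\pm]\cdot c_r)\qquad\text{in } H^{2D}(\oM_{g,n}).$$

As pointed out in~\cite{HPS}, the classes $W_g^\pm(a,r)$ do not form a cohomological field theory (CohFT), so Teleman's theorem does not apply to them directly. It turns out that exactly one state is missing.

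\begin{theorem}\label{thm:witten}
Let $r=2N\geq 6$. The FJRW theory $\Lambda$ of the polynomial $x^Ny+y^2$, with basis $e_1,e_3,\ldots,e_{r-1},e_*$, satisfies
$$W_g^\pm(a,r)=\Lambda_{g,n}(e_{a_1},\ldots,e_{a_n}).$$
The class $W_g^\pm(a,r)$ is tautological, and it is given by the graph sum~\eqref{for:graph}.
\end{theorem}

This yields a version of Witten's conjecture for each parity. Let $F$ and $F^\pm$ be the generating series of the integrals of monomials in $\psi$-classes against $W_g(a,r)$ and $W_g^\pm(a,r)$, for all $g$ and all odd $a$. The contributions of the even and of the odd roots are $(F+F^\pm)/2$ and $(F-F^\pm)/2$.

\begin{corollary}\label{cor:DS}
Up to a rescaling of the variables, $\exp(F^\pm)$ is a tau function of the Drinfeld--Sokolov hierarchy of type $B_N$.
\end{corollary}

Liu--Ruan--Zhang showed that $\exp(F)$ is a tau function of type $C_N$~\cite{LRZ}. The two parities are therefore governed by a pair of Langlands dual hierarchies.

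\begin{theorem}\label{thm:poly}
If $a$ is odd and positive with $|a|=2g-2+n$, then $r^{g-1}W_g^\pm(a,r)$ is a polynomial in $r$ for large even $r$.
\end{theorem}

\subsubsection*{What is left open}
Theorem~\ref{thm:poly} proves, in cohomology, the first half of the conjecture stated in the introduction of~\cite{HPS}. In our normalization, the second half says that the constant term is $(-1)^g[\oM_g(a)]^\pm$. We do not prove this identity. We compute the constant term explicitly and check the identity for $g\leq 2$.

\subsubsection*{Earlier work}
The CohFT $\Lambda$ was constructed and identified with the theory of type $D_{N+1}$ by Fan--Jarvis--Ruan~\cite{FJR}. The relation between the $2$-spin class and parity appears in~\cite{JKV}. The idea that adding a square changes a $\mathbb Z/2$-orbifold theory is known in physics, see for instance~\cite{Hor}. Our derivation of the graph sum and of its polynomiality follows the treatment of $W_g(a,r)$ in~\cite{PPZ19}. The new points are the identification with $\Lambda$ and the use of a deformation along $e_*$, a direction that is invisible in $r$-spin theory.

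\subsection{Rigidity of the components}
Two closed currents on $\oM_{g,n}$ are \emph{numerically equivalent} if they have the same pairing with every algebraic class.

\begin{theorem}\label{thm:rigid}
Let $g\geq 3$, and let $a$ be odd and positive with $|a|=2g-2+n$. Let $Z_1,\ldots,Z_\ell$ be the closures of the connected components of $\M_g(a)$. If a closed strongly positive current is numerically equivalent to $\sum c_i[Z_i]$, with $c_i\in\mathbb R$, then it is equal to $\sum c_i[Z_i]$.
\end{theorem}

Here $\ell$ is $2$ or $3$, and both parities occur~\cite{KZ}.

\begin{corollary}\label{cor:face}
The classes $[Z_i]$ span a simplicial face of the pseudo-effective cone of cycles of co-dimension $g-1$. In particular each $Z_i$ is rigid and extremal. Neither $[\oM_g(a)]^\pm$ nor its opposite is pseudo-effective.
\end{corollary}

\subsubsection*{Earlier work}
Chen--Coskun proved that the even component of $\oM_3((5))$ is extremal in the effective cone~\cite{CC}. Genus $2$ is treated in~\cite{CT,Bla}. Mullane obtained rigid and extremal cycles from strata of meromorphic differentials with many markings~\cite{Mul}.

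\subsubsection*{Strategy}
The Abel--Jacobi section defines a semi-positive form $\theta$ on the locus of curves of compact type (see~\cite{Hai}), and $\theta$ vanishes on the stratum. We show that a positive current annihilated by $\lambda_g\theta$ is a combination of the $Z_i$ plus a current annihilated by $\lambda_g$. The passage from a vanishing intersection number to a pointwise statement is in the spirit of Keel--Sadun~\cite{KS}. To separate the components, we then prove that the classes $\lambda_g[Z_i]$ are linearly independent.

Sections~\ref{sec:square} and~\ref{sec:graph} concern Witten's class. Sections~\ref{sec:pos} and~\ref{sec:indep} prove Theorem~\ref{thm:rigid} and can be read independently of them.

\section{Spin parity and the singularity $x^Ny+y^2$}\label{sec:square}

\subsection{The state space}
We recall the results of~\cite{FJR} for $x^Ny+y^2$. Its group of diagonal symmetries is cyclic of order $r$, generated by $J=(e^{2\pi i/r},-1)$. The sector of $J^b$ contributes as follows.
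\begin{itemize}
\item If $b$ is odd, then $J^b$ fixes only the origin. The sector is narrow and gives one state $e_b$.
\item If $b\neq 0$ is even, then the fixed locus is the $y$-axis. The form $dy$ is not invariant, so there is no state.
\item If $b=0$, there is one state $e_*$, proportional to $x^{N-1}dx\wedge dy$.
\end{itemize}
The classes $\Lambda_{g,n}$ form a CohFT with unit $e_1$. The non-zero pairings are $\eta(e_b,e_{r-b})=1$ and, after scaling $e_*$, $\eta(e_*,e_*)=1$. We set
$$\hat c=1-\frac2r,\qquad q(e_b)=\frac{b-1}r,\qquad q(e_*)=\frac{\hat c}2.$$
The class $\Lambda_{g,n}(v_1,\ldots,v_n)$ has complex degree $\hat c(g-1)+\sum q(v_i)$. It vanishes unless the indices $b$ of the sectors add up to $2g-2+n$ modulo $r$. Reducing this condition modulo $2$ shows that \emph{the number of insertions of $e_*$ must be even}.

\subsection{The virtual class}
The moduli space of the theory parametrizes pairs of orbifold line bundles with $\mathcal L_x^N\otimes \mathcal L_y\simeq\omega_{\log}\simeq \mathcal L_y^2$. Equivalently, $\mathcal L_y=\mathcal L_x^N$ and $\mathcal L_x^r\simeq\omega_{\log}$. For narrow insertions this space is $\oM^{1/r}_{g,a}$, and the coarse versions of $\mathcal L_x$ and $\mathcal L_y$ are $L$ and $\vartheta$.

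Every linear combination $w$ of $x^r$, $x^Ny$ and $y^2$ with an isolated singularity defines a virtual class $c(w)$ on this space. We have
$$\Lambda_{g,n}(e_{a_1},\ldots,e_{a_n})=r^{1-g}\epsilon_*c(x^Ny+y^2).$$
By~\cite{CLL}, narrow FJRW classes coincide with cosection localized virtual classes up to the sign $(-1)^D$, and the class of $x^r$ is $c_r$.

\begin{proposition}\label{pr:square}
We have $c(x^Ny+y^2)=[\pm]\cdot c_r$.
\end{proposition}

\begin{proof}
For every $s\in\mathbb C$, the polynomial $w_s=(y+sx^N)^2-x^r/4$ has an isolated singularity. The associated cosections depend algebraically on $s$, and each degenerates only along the zero section. By deformation invariance~\cite{KL},
$$c(x^Ny+y^2)=c(w_{1/2})=c(w_0).$$

The variables are separated in $w_0$. By the axiom for sums of singularities~\cite[Theorem 4.1.8]{FJR}, $c(w_0)$ is the product of $c_r$ with the pull-back of the class of $y^2$.

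The latter class has degree $0$. On a smooth curve, its value is the degree of the Witten map $H^0(\vartheta)\to H^1(\vartheta)$. By Serre duality this map is an anti-linear isomorphism, so its degree is $(-1)^{h^0(\vartheta)}$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:witten}.

\begin{proof}[Proof of Corollary~\ref{cor:DS}]
Consider the involution that changes the sign of $e_*$ and fixes the $e_b$. By the main theorem of~\cite{LRZ}, the restriction of the descendent potential of $\Lambda$ to the invariant states is a tau function of type $B_N$. By Proposition~\ref{pr:square}, this restriction is $\exp(F^\pm)$.
\end{proof}

\section{The graph sum}\label{sec:graph}

\subsection{A semi-simple point}
For a vector $\tau$ in the state space, the shifted theory is
$$\Lambda^\tau_{g,n}(v_1,\ldots,v_n)=\sum_{j\geq0}\frac1{j!}\pi_{j*}\Lambda_{g,n+j}(v_1,\ldots,v_n,\tau,\ldots,\tau),$$
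where $\pi_j$ forgets the last $j$ markings. All charges $q$ are smaller than $1$. Hence the sum is finite, and the terms with $j>0$ have smaller degree than the term with $j=0$. We write $\star$ for the product of $\Lambda^\tau$ and $\langle\cdots\rangle$ for the genus $0$ correlators of $\Lambda$.

In genus $0$ all spin structures are even, so the narrow correlators are those of $r$-spin theory. We need the following values (see~\cite{JKV,PPZ19}):
$$\langle e_b,e_{b'},e_{b''}\rangle=\delta_{b+b'+b'',\,r+1},\qquad \langle e_3,e_3,e_{r-3},e_{r-1}\rangle=\frac1r.$$

\begin{lemma}\label{lem:four}
We have $\langle e_*,e_*,e_3,e_{r-1}\rangle=-1/r$.
\end{lemma}

\begin{proof}
Call this number $\gamma$. We compute at $\tau=se_3$, modulo $s^2$. Since $r\geq6$, the degree and parity constraints give
$$e_3\star e_*=0,\qquad e_*\star e_*=e_{r-1}+s\gamma e_1,\qquad e_3\star e_{r-1}=\frac sr e_3.$$
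Associativity gives $0=e_3\star(e_*\star e_*)=s(1/r+\gamma)e_3$.
\end{proof}

From now on $\tau=-re_*$. Each insertion of $\tau$ lowers the charge of a product by $\frac12+\frac1r$. The same constraints and Lemma~\ref{lem:four} give
$$e_3\star e_b=e_{b+2}\quad (b\leq r-3),\qquad e_3\star e_*=e_1,\qquad e_*\star e_*=e_{r-1}.$$
So the algebra is $\mathbb C[X]/(X^{N+1}-1)$ with $X=e_3$, and it is semi-simple.

We use the basis $f_k=X^{k-1}$, with $k\in\mathbb Z/(N+1)$. Thus $f_0=e_*$ and $f_k=e_{2k-1}$ for $1\leq k\leq N$. The pairing $\eta(f_k,f_l)$ is $1$ if $k+l\equiv0$, and $0$ otherwise. The degree $0$ part of $\Lambda^\tau$ is therefore
\begin{equation}\label{for:tqft}
\omega_{g,n}(f_{k_1},\ldots,f_{k_n})=\begin{cases}(N+1)^g&\text{if }\sum k_i\equiv 2g-2+n \pmod{N+1},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The $R$-matrix}
The Euler field at $\tau$ is $(1-q(e_*))\tau=-(N+1)e_*$. Multiplication by this vector, and the grading operator $q-\hat c/2$, are given by
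$$\mathcal Uf_k=-(N+1)f_{k-1},\qquad \mu f_0=0,\qquad \mu f_k=\Big(\frac{2k-1}r-\frac12\Big)f_k\quad(1\leq k\leq N).$$
Teleman's theorem~\cite{Tel}, with the conventions of~\cite{PPZ15}, says that $\Lambda^\tau=R.\omega$. Here $R=\mathrm{Id}+R_1z+\cdots$ is the unique solution of $[R_{m+1},\mathcal U]=(m+\mu)R_m$. For $S=R^{-1}$, this equation reads
\begin{equation}\label{for:S}
[\mathcal U,S_{m+1}]=S_m(\mu-m).
\end{equation}

We define $Q_m(k)$ by $Q_0=1$ and, for $m\geq1$, by
\begin{align*}
\widetilde Q_m(k)&=\sum_{j=1}^k\big((2m-1)N-2j+1\big)Q_{m-1}(j),\\
Q_m(k)&=\widetilde Q_m(k)-\frac1{2mN(N+1)}\sum_{j=1}^N\big((2m+1)N-2j+1\big)\widetilde Q_m(j).
\end{align*}
For example, $Q_1(k)=k(N-k)-(N-1)(2N+1)/12$.

\begin{lemma}\label{lem:R}
Each $Q_m$ lies in $\mathbb Q[k,N]$, and for $0\leq k\leq N$ we have
$$S_mf_k=\frac{Q_m(k)}{(r(N+1))^m}f_{k+m}.$$
\end{lemma}

\begin{proof}
For $p\geq1$, the polynomial $\sum_{j=1}^Nj^p$ is divisible by $N(N+1)$. Since $\widetilde Q_m(0)=0$, the first claim follows by induction.

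For the proposed $S$, equation~\eqref{for:S} becomes
\begin{align*}
Q_{m+1}(k)-Q_{m+1}(k-1)&=\big((2m+1)N-2k+1\big)Q_m(k)\qquad(1\leq k\leq N),\\
Q_{m+1}(0)-Q_{m+1}(N)&=2mN\,Q_m(0).
\end{align*}
The first line holds by the definition of $\widetilde Q_{m+1}$. Given the first line, the second says that all the right-hand sides add up to $0$. Their sum is
$$2mN(N+1)Q_m(0)+\sum_{j=1}^N\big((2m+1)N-2j+1\big)\big(Q_m(j)-Q_m(0)\big).$$
It vanishes trivially for $m=0$, and by the definition of $Q_m$ for $m\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:witten}}
We set
$$Q(k;z)=\sum_m Q_m(k)z^m,\qquad \log Q(1;z)=\sum_m\gamma_mz^m,\qquad k_i=\frac{a_i+1}2.$$
Let $\Gamma$ be a stable graph, with gluing morphism $\zeta_\Gamma$. To each vertex $v$ we attach a variable $x_v$ satisfying $x_v^{N+1}=1$. For a vertex $v$, a leg $i$ at $v$, and an edge $e=(h,h')$ joining $v$ to $v'$, we put
\begin{align*}
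K_v&=x_v^{2-2g(v)-n(v)}\exp\Big(-\sum_m\gamma_mx_v^m\kappa_m(v)\Big),\qquad L_i=x_v^{k_i}Q(k_i;x_v\psi_i),\\
\Delta_e&=\frac1{\psi_h+\psi_{h'}}\sum_{\substack{0\leq k,l\leq N\\ k+l\equiv0\ (N+1)}}x_v^kx_{v'}^l\big(1-Q(k;x_v\psi_h)Q(l;x_{v'}\psi_{h'})\big).
\end{align*}

The action of $R$ places $S(\psi)$ on the legs and $(\eta^{-1}-S(\psi_h)\eta^{-1}S(\psi_{h'})^t)/(\psi_h+\psi_{h'})$ on the edges. It translates the vertices by $z(e_1-S(z)e_1)$, which produces the exponential in $K_v$. The variables $x_v$ record the congruences in~\eqref{for:tqft}. By Lemma~\ref{lem:R}, each unit of degree carries a factor $(r(N+1))^{-1}$.

Hence $W_g^\pm(a,r)$ is the degree $D$ part of
\begin{equation}\label{for:graph}
\frac1{(r(N+1))^D}\sum_\Gamma\frac{(N+1)^{g-h^1(\Gamma)}}{|\mathrm{Aut}(\Gamma)|}\,\zeta_{\Gamma*}\Big[\prod_vK_v\prod_iL_i\prod_e\Delta_e\Big]_{x^0},
\end{equation}
where $[\,\cdot\,]_{x^0}$ is the coefficient of $\prod_vx_v^0$. \qed

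\subsection{Proof of Theorem~\ref{thm:poly}}
Here $D=g-1$. Fix a graph $\Gamma$ and a monomial in $\kappa$- and $\psi$-classes. By Lemma~\ref{lem:R}, its coefficient in $r^{g-1}$ times~\eqref{for:graph} is a finite sum of terms
$$(N+1)^{1-h^1(\Gamma)}\sum_wP(w,N).$$
In each term, $P$ is a fixed polynomial. The function $w$ runs over the maps from half-edges to $\{0,\ldots,N\}$ such that $w(i)=k_i$ on the legs and
$$w(h)+w(h')\equiv0,\qquad\sum_{h\mapsto v}w(h)\equiv b_v\pmod{N+1},$$
for fixed integers $b_v$.

If $\sum b_v\neq\sum k_i$, there is no such $w$ for large $N$. Otherwise these are ordinary weightings modulo $N+1$, once a leg of weight $-b_v$ is added at each vertex. By~\cite[Appendix A]{JPPZ}, the sum of a polynomial over the weightings modulo $M$ is, for large $M$, a polynomial in $M$ divisible by $M^{h^1(\Gamma)}$. The theorem follows. \qed

\begin{example}
In genus $1$ we have $W_1^\pm((1),r)=N+1$, and $[\oM_1((1))]^\pm=-1$. In genus $2$, formula~\eqref{for:graph} gives
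$$rW_2^\pm((3),r)=(N+1)\big(Q_1(2)\psi_1-Q_1(1)\kappa_1-Q_1(0)\delta_1\big)-\sum_{k=0}^NQ_1(k)\,\delta_{\rm irr}.$$
Using $\kappa_1=12\lambda_1-\delta_{\rm irr}-\delta_1+\psi_1$ and $10\lambda_1=\delta_{\rm irr}+2\delta_1$, its constant term is
$$\tfrac1{12}(-47\psi_1+11\kappa_1-\delta_1-\delta_{\rm irr})=-(3\psi_1-\lambda_1-\delta_1).$$
This is minus the Weierstrass divisor, which is odd, so it equals $[\oM_2((3))]^\pm$. The other odd vectors in genus at most $2$ are obtained by pull-back.
\end{example}

\section{Positive currents and the Abel--Jacobi section}\label{sec:pos}

In this section $g\geq2$, and $a$ is positive with $|a|=2g-2+n$. We write $m_i=a_i-1$ and $d=2g-2+n$, so that $d>g$.

Let $U\subset\oM_{g,n}$ be the locus of curves of compact type, and let $\Delta$ be its complement. We fix a K\"ahler form $A$ in an ample class. We also fix a smooth norm $|s|<1/2$ for the canonical section of $\mathcal O(\Delta)$. Forms and currents are taken in orbifold charts. For the standard facts about currents we refer to~\cite[Chapter III]{Dem}.

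\subsection{Two semi-positive forms}
Let $\E$ be the Hodge bundle. For $x\in U$ and $\omega\in\E_x$, cup product with $\omega$ defines a map $\sigma_\omega\colon T_xU\to\E_x^\vee$.

Let $p\colon P\to\oM_{g,n}$ be the bundle of rank one quotients of $\E$. The class $[\xi]=c_1(\mathcal O(1))$ is nef, and $p_*[\xi]^{2g-1}=\lambda_g$ by Mumford's relation. Over $U$, the Hodge metric gives a semi-positive representative $\xi$, whose local potentials are $O(\log|\log|s||)$ near $\Delta$.

By Griffiths' curvature formula, $\xi$ is the sum of the Fubini--Study form on the fibers and of a positive multiple of $|\sigma_\omega(\cdot)|^2/|\omega|^2$ in the horizontal directions. Up to a positive constant, the form $\chi=p_*\xi^{2g-1}$ is therefore
\begin{equation}\label{for:chi}
\chi_x=\int_{|\omega|=1}\sigma_\omega^*(\mathrm{vol}_{\E_x^\vee})\,d\omega .
\end{equation}

The line bundle $\omega_C(-\sum m_ix_i)$ defines a section $\nu$ of the universal Jacobian over $U$. Its derivative in the flat real trivialization of the Jacobian is a complex linear map $\nabla\nu\colon T_xU\to\E_x^\vee$. The pull-back $\theta$ of the polarization form is semi-positive, with kernel $\ker\nabla\nu$.

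The form $\theta$ is proportional to the curvature of the biextension metric, which has a plurisubharmonic extension across $\Delta$~\cite{BP}. So on $U$ we can write $\theta=\theta_0+dd^cu$, with $\theta_0$ smooth and closed on $\oM_{g,n}$, and $u$ bounded above. After adding $\log|s|$ to $u$ and changing $\theta_0$ accordingly, we may assume that $u\to-\infty$ along $\Delta$. The class $[\theta_0]$ is a real divisor class, since divisors span $H^2(\oM_{g,n})$~\cite{AC}.

\begin{lemma}\label{lem:mass}
Let $R$ be a closed strongly positive current of bi-dimension $(d,d)$ with no mass on $\Delta$. Then
\begin{align}
\int_U\chi\wedge A^{d-g}\wedge R&=\lambda_g[A]^{d-g}[R],\label{for:mass1}\\
\int_U\chi\wedge\theta\wedge A^{d-g-1}\wedge R&\leq\lambda_g[\theta_0][A]^{d-g-1}[R].\label{for:mass2}
\end{align}
\end{lemma}

\begin{proof}
We work on $P$, with $\widetilde R=p^*R$. Fix a K\"ahler form $B$ on $P$. For $\varepsilon>0$, choose a K\"ahler form $\beta$ in the class $[\xi]+\varepsilon[B]$. Over $U$ we have $\xi+\varepsilon B=\beta+dd^c\phi$, with $\phi=o(\log|s|)$.

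Over $U$, the form $dd^c\log|s|$ is the restriction of a smooth form. Choose $\delta>0$ such that $\pm\delta\,dd^c\log|s|$ is bounded above by both $\varepsilon B/2$ and $\beta$. With $\max$ denoting a regularized maximum, consider the semi-positive forms
$$\beta_M=\beta+dd^c\max(\phi+\delta\log|s|+M,\,0),\qquad \beta'_M=\beta+dd^c\max(\phi,\,\delta\log|s|+M).$$
Let $K$ be a compact subset of $p^{-1}(U)$, and take $M$ large.

The form $\beta_M$ is smooth on $P$, and $\beta_M\geq\xi+\varepsilon B/2$ on $K$. Exhausting by compact sets, we see that the integral of $(\xi+\varepsilon B/2)^{2g-1}A^{d-g}\widetilde R$ is at most $[\beta]^{2g-1}[A]^{d-g}[\widetilde R]$. Letting $\varepsilon\to0$ gives the inequality $\leq$ in~\eqref{for:mass1}.

The potential of $\beta'_M$ equals $\phi$ near $\Delta$ and equals $\delta\log|s|+M$ on $K$. By Stokes' theorem,
$$\int(\xi+\varepsilon B)^{2g-1}A^{d-g}\widetilde R=\int(\beta_M')^{2g-1}A^{d-g}\widetilde R\geq\int_K(\beta+\delta\,dd^c\log|s|)^{2g-1}A^{d-g}\widetilde R .$$
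Let $K$ grow, then let $\delta\to0$, and then let $\varepsilon\to0$. As $R$ has no mass on $\Delta$, we obtain the inequality $\geq$.

For~\eqref{for:mass2}, put $R'=\beta_M^{2g-1}A^{d-g-1}\widetilde R$. This current is closed and positive, and it has no mass over $\Delta$. Let $f$ be a smooth convex function that is constant near $-\infty$ and satisfies $0\leq f'\leq1$. The form $\theta_0+dd^cf(u)$ is smooth on $\oM_{g,n}$ and is at least $f'(u)\theta+(1-f'(u))\theta_0$.

Letting $f'$ increase to $1$ gives $\int\theta\wedge R'\leq[\theta_0][R']$. We conclude by using $\beta_M\geq\xi$ on $K$ and passing to the limit as above.
\end{proof}

\subsection{The tangent spaces}

\begin{lemma}\label{lem:tangent}
Let $x\in U$, let $\mathcal S$ be the locus of curves with the same dual graph as $x$, and let $\omega\in\E_x$ be general. The space
$$K_\omega=T_x\mathcal S\cap\ker\nabla\nu\cap\ker\sigma_\omega$$
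has dimension at most $d-g$. The inequality is strict unless $x\in\M_g(a)$.
\end{lemma}

\begin{proof}
Both maps split over the components of the curve. On a component $C$, the section $\nu$ is given by a degree $0$ bundle $\omega_C(-\sum m_jy_j)$. Here the $y_j$ are the markings and the nodes, and the two orders at a node add up to $-2$. Call $C$ \emph{holomorphic} if $\sum m_jy_j$ is the divisor of a holomorphic differential.

Suppose that $C$ has genus $h\geq1$. The unitary flat connection on $\omega_C(-\sum m_jy_j)$ is a logarithmic connection $\nabla$ on $\omega_C$, with residue $-m_j$ at $y_j$. Write $\nabla dz=\rho\,dz^2$ in a local coordinate.

A deformation of the marked curve is given by a cocycle of vector fields $v=f\partial_z$ vanishing at the $y_j$. The line bundle deforms through the Lie derivative along $v$, whereas its flat deformation is given by $\nabla_v$. So $\nabla\nu(v)\in H^1(\mathcal O_C)$ is represented, up to sign, by $f'-\rho f$. By Serre duality, the transpose of $\nabla\nu$ is, up to sign,
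$$\nabla\colon H^0(\omega_C)\to H^0\big(\omega_C^{2}(\textstyle\sum y_j)\big).$$
Let $I$ be its image. The image of the transpose of $\sigma_\omega$ is $\omega H^0(\omega_C)$.

A non-zero flat differential has divisor $\sum m_jy_j$. Hence $\dim I=h-1$ if $C$ is holomorphic, and $\dim I=h$ otherwise. In the second case some $m_j$ is non-zero, and $\nabla\alpha$ has a pole whenever $\alpha(y_j)\neq0$. In both cases
$$\dim\big(I\cap H^0(\omega_C^2)\big)\leq h-1.$$

The multiplication map $|\omega_C|\times|\omega_C|\to|\omega_C^2|$ is finite. So the pairs whose product lies in $I$ form a set of dimension at most $h-2$, which cannot dominate the first factor. Therefore $I\cap\omega H^0(\omega_C)=0$ for general $\omega$. The component $C$ thus imposes $2h-1$ conditions if it is holomorphic, and $2h$ conditions otherwise.

If the curve has $e$ nodes and $t$ holomorphic components, then
$$\dim K_\omega=(3g-3+n-e)-(2g-t)=d-g-1+(t-e).$$
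There are $e+1$ components. If $e>0$, some order at a node is negative, so $t\leq e$. If $e=0$, then $t=1$ exactly when $x\in\M_g(a)$.
\end{proof}

\begin{corollary}\label{cor:nonzero}
For every component $Z$ of $\oM_g(a)$, we have $\lambda_g[A]^{d-g}[Z]>0$.
\end{corollary}

\begin{proof}
At a general point, $T_xZ$ has dimension $d$ and lies in $\ker\nabla\nu$. By Lemma~\ref{lem:tangent}, the map $\sigma_\omega$ is surjective on $T_xZ$ for general $\omega$. We conclude by~\eqref{for:chi} and~\eqref{for:mass1}.
\end{proof}

\subsection{Decomposition of positive currents}
Let $Z_1,\ldots,Z_\ell$ be the components of $\oM_g(a)$.

\begin{proposition}\label{pr:decomp}
Let $T$ be a closed strongly positive current that is numerically equivalent to a combination of the $[Z_i]$. Then $T=\sum t_i[Z_i]+T'$, where $t_i\geq0$, the current $T'$ is closed and positive, and $\lambda_g[T']=0$.
\end{proposition}

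\begin{proof}
By the Skoda--El Mir theorem and the support theorem, we can write
$$T=\sum t_i[Z_i]+T_\Delta+R.$$
All terms are closed and positive, $T_\Delta$ is supported on $\Delta$, and $R$ has no mass on $\Delta\cup\oM_g(a)$. Since $\lambda_g$ vanishes on $\Delta$, we have $\lambda_g[T_\Delta]=0$.

The form $\theta$ vanishes on $Z_i\cap U$. On a resolution of $Z_i$, the class $[\theta_0]$ is thus a combination of divisors lying over $\Delta$. Hence $\lambda_g[\theta_0][Z_i]=0$. By the hypothesis on $T$, the right-hand side of~\eqref{for:mass2} vanishes for $R$. Therefore
\begin{equation}\label{for:null}
\chi\wedge\theta\wedge A^{d-g-1}\wedge R=0\quad\text{on }U.
\end{equation}

Let $\mathcal S\subset U$ be the locus of curves with a given dual graph. The restriction $R_{\mathcal S}$ of $R$ to $\mathcal S$ is closed. If $f$ is a local holomorphic function vanishing on $\mathcal S$, then applying $dd^c$ to $|f|^2R_{\mathcal S}=0$ gives $df\wedge d\bar f\wedge R_{\mathcal S}=0$. So at almost every point $x$ for the mass measure, the density of $R_{\mathcal S}$ is a positive combination of complex $d$-planes $V\subset T_x\mathcal S$. Moreover $x\notin\M_g(a)$.

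Suppose that $\sigma_\omega$ is surjective on such a plane $V$ for some $\omega$, and hence for general $\omega$. By~\eqref{for:chi} and~\eqref{for:null}, the form $\theta$ vanishes on $V\cap\ker\sigma_\omega$. This space then lies in $K_\omega$ and has dimension $d-g$, contradicting Lemma~\ref{lem:tangent}.

Hence $\chi$ vanishes on every such $V$, and~\eqref{for:mass1} gives $\lambda_g[A]^{d-g}[R]=0$. With the notation of Lemma~\ref{lem:mass}, $\lambda_g[R]$ is the limit as $\varepsilon\to0$ of the classes of the positive currents $p_*(\beta^{2g-1}\widetilde R)$. Their masses tend to $0$, so $\lambda_g[R]=0$. We take $T'=T_\Delta+R$.
\end{proof}

\section{Linear independence of the components}\label{sec:indep}

For a class $\alpha$ on $\oM_{g,n}$, we write $\alpha\sim0$ if $\lambda_g\alpha$ is numerically trivial.

\begin{proposition}\label{pr:indep}
Under the hypotheses of Theorem~\ref{thm:rigid}, the classes $[Z_i]$ are linearly independent modulo $\sim$.
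\end{proposition}

\subsection{Components and their degenerations}
We use three known results.
\begin{enumerate}
\item \emph{Components}~\cite{KZ}. Let $a$ be odd, and disregard the entries equal to $1$. For $g\geq4$, the stratum has exactly one non-hyperelliptic component of each parity. It has one further, hyperelliptic, component exactly when the orders of the zeros are $(2g-2)$ or $(g-1,g-1)$. For $g=3$, there is an even hyperelliptic component and an odd non-hyperelliptic one.

\item \emph{Restriction to the boundary}~\cite[Section 1.3]{BRZ}. For orders $m_i\neq-1$, let $\oH_g(m)$ be the closure of the locus of differentials with these orders and with no residues. Its pull-back under a gluing morphism with one separating edge is the product of the corresponding loci on the two factors. The intersection is generically transverse, so this is an equality of reduced cycles.

\item \emph{Parity}~\cite{Cor}. On a curve of compact type, the parity of a limit theta characteristic is the sum of the parities on the components.
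\end{enumerate}

\begin{lemma}\label{lem:reduce}
It suffices to prove Proposition~\ref{pr:indep} for $n=1$.
\end{lemma}

\begin{proof}
Let $n\geq2$, and restrict to the divisor where $x_{n-1}$ and $x_n$ collide. By (2), the result is $\oM_g(a')$, with $a'=(a_1,\ldots,a_{n-2},a_{n-1}+a_n-1)$. Each component of $\oM_g(a')$ occurs in the restriction of exactly one $Z_i$, and the two have the same parity. By induction on $n$, it is enough to show that no $Z_i$ restricts to zero.

If some entry of $a$ is $1$, we take it to be $a_n$, and the claim is clear. Suppose that no entry is $1$. A hyperelliptic component then exists only if $n=2$, and it restricts to the hyperelliptic component of $\oM_g(a')$.

If $Z_i$ is not hyperelliptic, then by (1) the stratum $\M_g(a')$ has a non-hyperelliptic component with the same parity as $Z_i$. This component can occur only in the restriction of $Z_i$.
\end{proof}

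\subsection{Minimal strata}
On $\oM_{g,1}$, let $T_g=[\oM_g((2g-1))]$ and $S_g=[\oM_g((2g-1))]^\pm$, and let $H_g$ be the class of the hyperelliptic component. These three classes span the same space as the components. We have $T_g=H_g$ for $g\leq2$, and $S_3=2H_3-T_3$.

For $g\geq3$, consider the gluing morphisms
$$\oM_{g-1,1}\times\oM_{1,2}\to\oM_{g,1},\qquad \oM_{g-2,1}\times\oM_{1,3}\times\oM_{1,1}\to\oM_{g,1},$$
with the marking on the second factor. They define operators $\Phi$ and $\Psi$: we pull back, multiply by $24\lambda_1$ on each factor other than the first, and push forward to the first factor. As $\lambda_g$ restricts to the product of the top Hodge classes, both operators preserve $\sim$.

The integral of $24\lambda_1$ over a reduced curve in $\oM_{1,j}$ is the number of its points over a general point of $\oM_{1,1}$. We use this in the next two lemmas.

\begin{lemma}\label{lem:Phi}
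We have
$$\Phi(T_g)=(4(g-1)^2-1)T_{g-1},\qquad\Phi(S_g)=(2(g-1)^2+1)S_{g-1},\qquad\Phi(H_g)=3H_{g-1}.$$
\end{lemma}

\begin{proof}
Take the node as the origin of the elliptic component. By (2), the marking is any of the $4(g-1)^2-1$ non-zero points killed by $2g-2$.

The theta characteristic on the elliptic component is odd exactly for the $(g-1)^2-1$ of these points that are killed by $g-1$. By (3), the signed count is $3(g-1)^2-((g-1)^2-1)$.

By the description of hyperelliptic curves through admissible double covers, the glued curve lies in $H_g$ exactly when the first component lies in $H_{g-1}$ and the marking has order $2$.
\end{proof}

\begin{lemma}\label{lem:Psi}
For $g\in\{3,4\}$ we have
$$\Psi(T_g)=t_gT_{g-2},\qquad\Psi(S_g)=s_gT_{g-2},\qquad\Psi(H_g)=6T_{g-2},$$
with $|s_g|\leq t_g$, $t_3\leq16$ and $t_4\leq48$.
\end{lemma}

\begin{proof}
Put $c=g-2$. Applying (2) twice, the pull-back of $T_g$ is the reduced cycle
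$$T_{g-2}\times\oH_1(2c+2,-2c,-2)\times\oM_{1,1}.$$
The pull-back of $S_g$ is the same cycle with signs, and $T_{g-2}$ is irreducible. This gives the shape of the formulas and the bound $|s_g|\leq t_g$.

The number $t_g$ counts the pairs $(z,y)$ of distinct non-zero points on a general elliptic curve $E$ such that $(2c+2)[z]-2c[y]-2[0]$ is the divisor of a differential without residues. The pairs that contribute to $H_g$ are the $6$ ordered pairs of distinct points of order $2$.

The relation $(2c+2)z=2cy$ defines four copies of $E$, indexed by $\tau\in E[2]$ and parametrized by
$$z=ct+\tau,\qquad y=(c+1)t+\tau .$$
Normalize the differential as $(u^{-2}+G(t)u^{-1}+\cdots)du$ at the origin, where $u$ is a flat coordinate. Writing it with Weierstrass $\sigma$-functions gives, locally in $t$,
$$G(t)=(2c+2)\zeta(-z)-2c\,\zeta(-y)+\text{constant}.$$
So $G$ is a non-constant elliptic function. It has at most $c^2+(c+1)^2$ poles, all simple.

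If $\tau=0$, the loci $z=0$ and $y=0$ share the point $t=0$, so the bound drops by one. If $\tau\neq0$, the differential at $t=0$ is $(\wp(u)-\wp(\tau))du$. Then $G(0)=0$, and this zero is not counted because $z=y$. Therefore
$$t_g\leq4\big(c^2+(c+1)^2-1\big),$$
which is $16$ for $g=3$ and $48$ for $g=4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:indep}]
By Lemma~\ref{lem:reduce} we may assume that $n=1$. We have $T_1\not\sim0$, and $T_2\not\sim0$ by Corollary~\ref{cor:nonzero}.

\emph{Genus $3$.} Suppose that $xT_3+zH_3\sim0$. Applying $\Phi$ and $\Psi$ gives $15x+3z=0$ and $t_3x+6z=0$. Since $t_3\neq30$, we get $x=z=0$.

\emph{Genus $4$.} Suppose that $xT_4+yS_4+zH_4\sim0$. Applying $\Phi$ and using $S_3=2H_3-T_3$ gives
$$35x=19y,\qquad 38y+3z=0.$$
So a non-trivial relation would be a multiple of $\frac1{35}T_4+\frac1{19}S_4-\frac23H_4$. Applying $\Psi$ to it would give $t_4/35+s_4/19=4$. This is impossible, because
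$$\frac{t_4}{35}+\frac{s_4}{19}\leq\frac{48}{35}+\frac{48}{19}=\frac{2592}{665}<4 .$$

\emph{Genus $g\geq5$.} By Lemma~\ref{lem:Phi}, the operator $\Phi$ sends $T_g$, $S_g$ and $H_g$ to non-zero multiples of $T_{g-1}$, $S_{g-1}$ and $H_{g-1}$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $T$ be a closed strongly positive current that is numerically equivalent to $\sum c_i[Z_i]$. Write $T=\sum t_i[Z_i]+T'$ as in Proposition~\ref{pr:decomp}. Then $\sum(c_i-t_i)[Z_i]\sim0$, so $c_i=t_i$ by Proposition~\ref{pr:indep}. The positive current $T'$ is therefore numerically trivial. Its mass $[A]^d[T']$ is zero, so $T'=0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:face}]
Effective cycles with converging numerical classes have bounded mass. So every pseudo-effective class is represented by a closed strongly positive current.

Suppose that two pseudo-effective classes add up to a combination of the $[Z_i]$. By Theorem~\ref{thm:rigid}, the sum of the two currents is supported on $\oM_g(a)$. Each of them is then a non-negative combination of the $[Z_i]$. Hence the $[Z_i]$ span a face, which is simplicial by Proposition~\ref{pr:indep}.

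Rigidity is Theorem~\ref{thm:rigid} applied to effective cycles. Finally, $[\oM_g(a)]^\pm$ is a combination of the $[Z_i]$ with coefficients of both signs. By Theorem~\ref{thm:rigid}, neither this class nor its opposite contains a strongly positive current.
\end{proof}

\end{document}
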